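\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\Eu}{\mathsf{Eu}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\title{A trace argument for Shokurov's conic-bundle conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavenaghi, Katzarkov, Pomerleano and Zhang proved that a standard conic bundle
over a rational surface $S$, with discriminant $\Delta$, is irrational whenever
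$|2K_S+\Delta|\neq\emptyset$. We give a shorter proof. The central step, that a
multiple eigenvalue of Euler multiplication survives in big quantum cohomology,
is deduced from one quadratic relation and a first-order differential equation
for traces. No $F$-manifold theory, normal form or change of coordinates is
needed.
\end{abstract}
\maketitle

\section{Introduction}

Conic bundles over surfaces form one of the three classes of three-dimensional
Mori fiber spaces, and their rationality is largely governed by the curve of
singular fibers; see the survey \cite{Prokhorov}. We work over $\mathbb C$.

Let $\pi\colon X\to S$ be a \emph{standard conic bundle}. Thus $X$ is a smooth
projective threefold, $S$ is a smooth projective surface, $\pi$ is flat, every
fiber is a plane conic, and $\rho(X/S)=1$. The singular fibers lie over a
reduced nodal curve $\Delta\subset S$, the \emph{discriminant}. Put
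\[
\Delta_S:=2K_S+\Delta,\qquad \rho_S:=\operatorname{rank}\mathsf{NS}(S).
\]
The following statement was conjectured by Shokurov \cite{Shokurov} and recently
proved by Cavenaghi--Katzarkov--Pomerleano--Zhang \cite{CKPZ}. Our purpose is
to simplify its proof.

\begin{maintheorem}\label{thm:A}
Let $\pi\colon X\to S$ be a standard conic bundle over a rational surface. If
$|\Delta_S|\neq\emptyset$, then $X$ is irrational.
\end{maintheorem}

\subsection{The trace argument}

Let $\kappa$ be multiplication by the Euler vector field $\Eu$ on the even big
quantum cohomology of $X$. For a rational threefold, no eigenvalue of $\kappa$
has multiplicity greater than two \cite{Cai}. Classical contractions allow one
to assume that $\Delta_S$ is nef, so Theorem~\ref{thm:A} comes down to the next
result, also due to \cite{CKPZ}.

\begin{maintheorem}\label{thm:B}
Let $\pi\colon X\to S$ be a standard conic bundle over a rational surface. If
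$\Delta_S$ is nef, then $\kappa$ has an eigenvalue of algebraic multiplicity
exactly $\rho_S+2$.
\end{maintheorem}

Lines and conics in the fibers give a quadratic relation for the relative
anticanonical class. Its two roots cut quantum cohomology into two blocks of
rank $\rho_S+2$. To leading order, $\kappa$ has one eigenvalue on each block.
The difficulty is to show that on one of them this remains true to all orders.

On that block we write $\Eu$ as a scalar minus $V$, where $V$ is a combination
of classes of positive degree pulled back from $S$. Let $N$ be the traceless
part of $\kappa$ on the block. Differentiating in the direction $V$ gives
\[
\partial_V\tr(N^k)=-k\tr(N^k)\qquad(k\geq1).
\]
On the other hand, $\partial_V$ acts triangularly on monomials. Its diagonal
entries are $\frac12\Delta_S\cdot\beta+j$, with $\beta$ effective and $j\geq0$,
and these are nonnegative when $\Delta_S$ is nef. So all the traces vanish, and
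$N$ is nilpotent.

This replaces four steps of \cite{CKPZ}: the computation of the vertical
product in all big parameters; the recentering of these parameters and the
restoration of the divisor variables; the decomposition of the formal
$F$-manifold by the Hertling--Manin identity and the Frobenius theorem; and the
construction of a normal form by an infinite sequence of coordinate changes.

\subsection{Earlier work and consequences}

Shokurov proved his conjecture over minimal rational surfaces using Prym
varieties \cite{Shokurov}. Sarkisov proved irrationality under the stronger
hypothesis $|4K_S+\Delta|\neq\emptyset$ \cite{Sarkisov}. For recent work on
tetragonal conic bundles, see \cite{PS}. Theorem~\ref{thm:A} leads to a
complete rationality criterion for standard conic bundles and to the
classification of rational nodal quartic double solids; these deductions are in
\cite[Sections~4--5]{CKPZ}.

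The overall strategy here is that of \cite{CKPZ}. From that paper we take the
two blocks, the bound on the number of point insertions, the observation that
nefness gives the weights of all monomials the same sign, and the reduction to
the nef case. What we need of these is proved below. The new step is
Lemma~\ref{lem:trace}, applied to the direction $V$. It has two antecedents.
Katzarkov--Kontsevich--Pantev--Yu \cite{KKPY} showed that Euler multiplication
has a single eigenvalue when the canonical class is nef. Cai \cite{Cai},
prompted by a remark in \cite{KKPY}, used differential equations along powers
of the Euler field to prevent an eigenvalue of the quartic threefold from
splitting. Taking traces to remove a commutator is the familiar device from the
theory of Lax equations.

Besides the Gromov--Witten axioms and the elementary geometry of conic bundles,
we quote the general multiplicity bound (Proposition~\ref{prop:cai}) and two
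classical facts stated in Section~\ref{sec:reduction}. The proof in \cite{CKPZ}
quotes the same three results.

\subsection{Organization}

Section~\ref{sec:quantum} fixes notation and proves the trace lemma.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:conic}, and
Theorem~\ref{thm:A} in Section~\ref{sec:reduction}. Section~\ref{sec:local} is
not needed for either theorem. It shows that the same method recovers the finer
description of the block given in \cite{CKPZ}.

\section{Quantum cohomology and traces}\label{sec:quantum}

Let $X$ be a smooth projective threefold with $H^2(X,\mathcal O_X)=0$. Choose a
basis $T_a\in H^{2d_a}(X,\Q)$ of $H:=H^{\mathrm{even}}(X,\Q)$. Introduce a
variable $t_a$ for each $a$ with $d_a\neq1$, and put
$t:=\sum_{d_a\neq1}t_aT_a$. Let $\NE(X)\subset H_2(X,\Q)$ be the monoid of
classes of effective one-cycles with integer coefficients. The formal series
over $\Q$ in the monomials $Q^Bt^I$, $B\in\NE(X)$, form an integral domain
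$\Lambda$. The \emph{big quantum product} on $H\otimes\Lambda$ is given by
\[
\int_X(T_a\star T_b)\smile T_c
=\sum_{B\in\NE(X)}\sum_{r\geq0}\frac{Q^B}{r!}
\langle T_a,T_b,T_c,t,\ldots,t\rangle_{0,r+3,B}.
\]
It is commutative and associative with unit $\mathbf1$; see \cite{KM,Behrend}
for this and for the axioms used below. Write $C_Y$ for the matrix of
$Y\star(-)$, and put
\[
C_a:=C_{T_a},\qquad
\Eu:=c_1(X)+\sum_{d_a\neq1}(1-d_a)t_aT_a,\qquad
\kappa:=C_{\Eu}.
\]
Eigenvalues are taken in
$\mathbb K_X:=\overline{\operatorname{Frac}\Lambda}$, and multiplicity always
means algebraic multiplicity.

\begin{proposition}[{\cite[Theorem~5.6]{Cai}, following \cite{KKPY}}]
\label{prop:cai}
If $X$ is rational, then all eigenvalues of $\kappa$ have multiplicity at most
two.
\end{proposition}

This rests on weak factorization and Iritani's blowup formula \cite{Iritani}:
the eigenvalues for $\mathbb P^3$ are simple, and the even cohomology of a
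point or a curve has dimension at most two.

\begin{remark}\label{rem:coefficients}
The eigenvalue multiplicities of a matrix over a domain do not change when the
domain is embedded in another one. They may therefore be computed over any
domain containing the ring generated by the entries of $\kappa$. In particular,
it does not matter that \cite{Cai} uses graded completions and keeps a divisor
parameter $\tau$, which enters through the injective substitution
$Q^B\mapsto Q^Be^{\tau\cdot B}$.
\end{remark}

\subsection{The derivative of Euler multiplication}

Define derivations of $\Lambda$ by $\partial_a:=\partial/\partial t_a$ if
$d_a\neq1$, and by $\partial_a(Q^Bt^I):=(T_a\cdot B)Q^Bt^I$ if $d_a=1$. For
$Y=\sum y_aT_a$ put $\partial_Y:=\sum y_a\partial_a$. Derivations act on
matrices entrywise. The symmetry of the invariants and the divisor axiom give
\begin{equation}\label{eq:symmetry}
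\partial_aC_b=\partial_bC_a.
\end{equation}
By the dimension axiom, $Q^Bt^I$ can occur in the $T_c$-coefficient of
$T_a\star T_b$ only if
\begin{equation}\label{eq:dimension}
c_1(X)\cdot B+\sum_i(1-d_i)I_i=d_a+d_b-d_c.
\end{equation}
Define $\mu$ by $\mu(T_a):=d_aT_a$. Then \eqref{eq:dimension} says that
$\partial_{\Eu}C_a=d_aC_a+[C_a,\mu]$. The Leibniz rule and \eqref{eq:symmetry}
give $\partial_a\kappa=(1-d_a)C_a+\partial_{\Eu}C_a$. Hence, for every $Y$,
\begin{equation}\label{eq:flat}
\partial_Y\kappa=C_Y+[C_Y,\mu].
\end{equation}
This is one of the standard flatness equations of the quantum connection.

\subsection{A criterion for a single eigenvalue}\label{sec:trace}

Let $R\supset\Q$ be an integral domain with a derivation $\partial$, and let
$\Pi$ be an idempotent matrix over $R$ of rank $n=\tr\Pi>0$. The matrices $M$
with $M=\Pi M\Pi$ form a ring with unit $\Pi$, and
\[
\nabla M:=\Pi(\partial M)\Pi
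\]
is a derivation of this ring. In particular $\nabla\Pi=0$, and so
$\nabla(\Pi K)=\Pi(\partial K)\Pi$ whenever $K$ commutes with $\Pi$.
Differentiating $M=\Pi M\Pi$ shows that $(1-\Pi)(\partial M)(1-\Pi)=0$, whence
$\tr\nabla M=\partial\tr M$.

For any matrix $K$, let
\[
K^\circ:=\Pi K\Pi-\tfrac1n\tr(\Pi K)\,\Pi
\]
be the traceless part of its $\Pi$-block. If $K$ commutes with $\Pi$ and $K'$
is arbitrary, the preceding remarks give
\begin{equation}\label{eq:circ}
\nabla(K^\circ)=(\partial K)^\circ,\qquad
[K,K']^\circ=[K^\circ,(K')^\circ].
\end{equation}

\begin{lemma}\label{lem:trace}
Let $\kappa,C,\mu$ be matrices over $R$, the first two commuting with $\Pi$.
Assume that
\begin{enumerate}
\item[\textup{(a)}] $\partial\kappa=C+[C,\mu]$;
\item[\textup{(b)}] $\Pi(\kappa+C)=g\Pi$ for some $g\in R$;
\item[\textup{(c)}] $\partial+k\colon R\to R$ is injective for every integer
$k\geq1$.
\end{enumerate}
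Then $\lambda:=\frac1n\tr(\Pi\kappa)\in R$ is the only eigenvalue of $\kappa$
on the image of $\Pi$.
\end{lemma}

\begin{proof}
Put $N:=\kappa^\circ=\Pi(\kappa-\lambda)$. By (b), $C^\circ=-N$. So (a) and
\eqref{eq:circ} give $\nabla N=-N-[N,\mu^\circ]$. For $k\geq1$ it follows that
\[
\partial\tr(N^k)=k\tr(N^{k-1}\nabla N)=-k\tr(N^k).
\]
By (c), $\tr(N^k)=0$ for all $k\geq1$. Thus $N$ is nilpotent.
\end{proof}

\section{The quantum spectrum of a standard conic bundle}\label{sec:conic}

In this section, $\pi\colon X\to S$ is a standard conic bundle over a rational
surface and $\Delta_S$ is nef. Then $\Delta\neq\emptyset$, because $K_S$ is not
nef. Put
\[
H_S:=H^{\mathrm{even}}(S,\Q),\qquad n:=\dim H_S=\rho_S+2.
\]
Let $p\in H^4(S,\Q)$ be the class of a point. We omit $\pi^*$ from the notation
for cohomology classes, and write cup products by juxtaposition.

\subsection{The cup product}\label{sec:cup}

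Since the fibers are conics, $H^2(X,\mathcal O_X)=H^2(S,\mathcal O_S)=0$.
Therefore $b_2(X)=b_4(X)=\rho_S+1$ and $\dim H=2n$. The class $h:=c_1(X)+K_S$
has degree two on the fibers, so $\pi_*(\alpha+h\alpha')=2\alpha'$ for
$\alpha,\alpha'\in H_S$. Counting dimensions, we get
\[
H=H_S\oplus hH_S.
\]
In particular, a class $B\in H_2(X,\Q)$ is determined by $\pi_*B$ and
$c_1(X)\cdot B$. Let $\ell$ be the class of a line in a singular fiber. As
$h\cdot\ell=1$, every class $B$ with $\pi_*B=0$ equals $(h\cdot B)\ell$.

Let $\Gamma\subset S$ be a general member of a very ample linear system. The
surface $\pi^{-1}(\Gamma)$ is smooth, and is a $\mathbb P^1$-bundle over
$\Gamma$ blown up at $\Delta\cdot\Gamma$ points in distinct fibers. Its
relative anticanonical class is the restriction of $h$ and has square
$-\Delta\cdot\Gamma$. Thus $\pi_*(h^2)=-\Delta$, and
\begin{equation}\label{eq:classical}
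h^2=-\tfrac12h\Delta+4\gamma p\qquad\text{for some }\gamma\in\Q.
\end{equation}

For the basis $(T_a)$ we take $\mathbf1$, a basis of $H^2(S,\Q)$, the class
$p$, and the products of all these with $h$. Let $J$ be the set of indices of
the basis elements in $H^2(S,\Q)\oplus\Q p$. We write $w$ for the variable
$t_a$ attached to $p$, and $q$ for $Q^\ell$.

\subsection{The coefficient ring}

Fix an ample divisor $L$ on $S$. Consider the monomials $Q^Bt^I$ with
$B\in\NE(X)+\Z\ell$, and define the \emph{order} of such a monomial to be
\[
L\cdot\pi_*B+(\text{its total degree in the variables $t_a$ other than $w$}).
\]
This is a nonnegative integer, and it is additive under multiplication. Let $R$
be the ring of formal series over $\Q$ in these monomials that have finitely
many terms of each order. Let $F^d\subset R$ be the ideal of series with no
term of order less than $d$. Comparing lowest-order parts shows that $R$ is a
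domain. It is complete for the filtration $F^\bullet$, and
\[
R_0:=R/F^1=\Q[q,q^{-1},w].
\]
The derivations $\partial_a$ act termwise on $R$. If $T_a$ is a divisor class
or $p$, then $\partial_a$ preserves every $F^d$.

\begin{lemma}\label{lem:finite}
The entries of the matrices $C_a$, and hence those of $\kappa$, belong to $R$.
\end{lemma}

\begin{proof}
Fix an entry of $C_a$, and consider its monomials $Q^Bt^I$ of a given order.
There are finitely many possibilities for the effective class $\beta=\pi_*B$,
and for the exponents of the variables other than $w$. By \eqref{eq:dimension},
$\beta$ and $I$ determine $B$. So it suffices to bound the exponent $j$ of $w$
in terms of $\beta$.

As $S$ is rational, the effective divisors of class $\beta$ form a single
linear system $|\beta|$. The image in $S$ of a stable map of class $B$ is
connected, so it is either a point or the support of a member of $|\beta|$. If
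$j>\dim|\beta|+1$, no such set contains $j$ general points. Evaluation at $j$
markings, followed by $\pi$, is then a nonsurjective map to $S^j$, and it pulls
the point class back to zero. So every invariant of class $B$ with $j$
insertions of $p$ vanishes.
\end{proof}

The quantum product is thus defined over $\Lambda\cap R$, which is a subring of
both $\Lambda$ and $R$, stable under all $\partial_a$. We obtain an $R$-algebra
\[
A:=(H\otimes R,\star)
\]
in which \eqref{eq:symmetry} holds, as does \eqref{eq:flat} for all $Y\in A$.
By Remark~\ref{rem:coefficients}, we may compute the multiplicities of $\kappa$
over $R$.

\subsection{The product to leading order}

A bar will denote reduction modulo $F^1$. The algebra $\bar A=H\otimes R_0$
involves only curves in the fibers and the single parameter $w$. Give
$H_S\otimes R_0$ the cup product, and consider its elements
\[
h_+:=2q+\frac\gamma q\,p,\qquad h_-:=-2q-\frac12\Delta-\frac\gamma q\,p.
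\]

\begin{proposition}\label{prop:vertical}
The map
\[
\Phi\colon\bar A\longrightarrow(H_S\otimes R_0)\times(H_S\otimes R_0),\qquad
\alpha+h\alpha'\longmapsto(\alpha+h_+\alpha',\ \alpha+h_-\alpha'),
\]
is an isomorphism of $R_0$-algebras.
\end{proposition}

\begin{proof}
A class $D\in H^2(S,\Q)$ has degree zero on $\ell$, so $\bar C_D$ is cup
product with $D$ by the divisor axiom. Such classes generate $H_S$. By
associativity, $\bar C_\alpha$ is cup product with $\alpha$ for every
$\alpha\in H_S$. In particular $\bar C_p$ is constant, and \eqref{eq:symmetry}
gives $\partial\bar C_h/\partial w=\partial_h\bar C_p=0$. We may therefore
compute $h\star h\in\bar A$ at $w=0$. By the divisor axiom,
\[
h\star h=h^2+\sum_{m\geq1}m^2q^mZ_m,\qquad
Z_m:=\ev_*[\overline{\mathcal M}_{0,1}(X,m\ell)]^{\mathrm{vir}}.
\]
The cycle $Z_m$ has dimension $m+1$, so it vanishes for $m\geq3$.

A general point of $X$ lies on exactly one stable map of class $2\ell$, the
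embedding of a smooth fiber. Its normal bundle is trivial, so the map is
unobstructed and $Z_2=[X]$.

Stable maps of class $\ell$ land in the reduced divisor $\pi^*\Delta$. A
general point of any component of this divisor lies on exactly one of them, the
embedding of a line. This line is a $(-1)$-curve on a surface
$\pi^{-1}(\Gamma)$ as in Section~\ref{sec:cup}. Its normal bundle in $X$ is
therefore an extension of $\mathcal O$ by $\mathcal O(-1)$. Again the map is
unobstructed, and $Z_1=\pi^*\Delta$.

Together with \eqref{eq:classical}, this gives
\[
h\star h=-\tfrac12h\Delta+4\gamma p+q\Delta+4q^2=(h_++h_-)h-h_+h_-.
\]
Hence $\bar A\simeq(H_S\otimes R_0)[x]/\bigl((x-h_+)(x-h_-)\bigr)$, with $h$
corresponding to $x$. The difference $h_+-h_-$ is $4q$ plus a nilpotent
element, so it is a unit. The Chinese remainder theorem finishes the proof.
\end{proof}

Since $\overline{\Eu}=h-K_S-wp$, we obtain
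\begin{equation}\label{eq:euler}
\Phi(\overline{\Eu})=
\Bigl(2q-K_S-\bigl(w-\tfrac\gamma q\bigr)p,\ \
-2q-\tfrac12\Delta_S-\bigl(w+\tfrac\gamma q\bigr)p\Bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}

Idempotents of a commutative ring lift uniquely modulo a nilpotent ideal. As
$A=\varprojlim A/F^dA$, the idempotent $\Phi^{-1}(0,1)$ lifts to an idempotent
$e\in A$. The matrix $\Pi:=C_e$ commutes with every $C_Y$. Its rank equals its
trace, and reduction modulo $F^1$ shows that this integer is $n$.

By Proposition~\ref{prop:vertical}, the $R$-linear map
\begin{equation}\label{eq:onto}
H_S\otimes R\longrightarrow e\star A,\qquad y\longmapsto e\star y,
\end{equation}
is surjective modulo $F^1$. Since $1+F^1$ consists of units, it is surjective
by Nakayama's lemma. We may thus write
\begin{equation}\label{eq:V}
e\star\Eu=e\star(g\mathbf1-V),\qquad V=\sum_{a\in J}v_aT_a,\qquad g,v_a\in R.
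\end{equation}
Reducing modulo $F^1$ and using \eqref{eq:euler}, we find
\begin{equation}\label{eq:Vbar}
\bar V=\tfrac12\Delta_S+\bigl(w+\tfrac\gamma q\bigr)p.
\end{equation}

We apply Lemma~\ref{lem:trace} with $\partial=\partial_V$ and $C=C_V$.
Hypothesis (a) is \eqref{eq:flat}, and (b) is \eqref{eq:V}. To check (c), note
that $\partial_V$ preserves every $F^d$, because each $\partial_a$ with
$a\in J$ does. Let $\mathsf m=Q^Bt^I$ be a monomial of order $d$ in which $w$
has exponent $j$. By \eqref{eq:Vbar},
\begin{equation}\label{eq:triangular}
\partial_V\mathsf m\equiv
\bigl(\tfrac12\Delta_S\cdot\pi_*B+j\bigr)\mathsf m
+\frac\gamma q\,\frac{\partial\mathsf m}{\partial w}
\pmod{F^{d+1}}.
\end{equation}
Now let $0\neq f\in R$ and $k\geq1$. Among the finitely many monomials of least
order in $f$, choose $\mathsf m$ with $j$ maximal. The last term of
\eqref{eq:triangular} lowers the exponent of $w$. So the coefficient of
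$\mathsf m$ in $(\partial_V+k)f$ is its coefficient in $f$ multiplied by
\[
\tfrac12\Delta_S\cdot\pi_*B+j+k.
\]
This number is positive, since $\Delta_S$ is nef and $\pi_*B$ is effective or
zero. This proves (c).

The lemma gives an eigenvalue $\lambda\in R$ of $\kappa$ of multiplicity at
least $n$. By \eqref{eq:euler}, the polynomial $\det(z-\kappa)$ reduces modulo
$F^1$ to $(z-2q)^n(z+2q)^n$. It is therefore not divisible by
$(z-\lambda)^{n+1}$, and the multiplicity is exactly $n=\rho_S+2$. \qed

\section{Reduction to the nef case and irrationality}\label{sec:reduction}

The following is a condensed form of the reduction in \cite[Section~4]{CKPZ}.
It uses two classical facts about a standard conic bundle $X\to S$.

\begin{enumerate}
\item[(i)] Every smooth rational component $\Gamma$ of $\Delta$ satisfies
$\Gamma\cdot(\Delta-\Gamma)\geq2$. This holds because the number is even and no
connected component of $\Delta$ has arithmetic genus zero
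\cite[Sections~3.8--3.9]{Prokhorov}.
\item[(ii)] Let $\sigma\colon S\to S'$ contract a $(-1)$-curve $\Gamma$.
Suppose that either $\Gamma\not\subset\Delta$ and $\Gamma\cdot\Delta\leq1$, or
$\Gamma\subset\Delta$ and $\Gamma\cdot(\Delta-\Gamma)=2$. Then $X$ is
birational to a standard conic bundle over $S'$ with discriminant
$\sigma_*\Delta$ \cite[Proposition~8.5]{Prokhorov}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Among the standard conic bundles that satisfy the hypotheses and have total
space birational to $X$, choose one with $\rho_S$ minimal. We claim that
$\Delta_S$ is nef for this model.

Suppose that $\Delta_S\cdot\Gamma<0$ for an irreducible curve $\Gamma$. Since
$|\Delta_S|\neq\emptyset$, we have $\Gamma^2<0$. If $\Gamma\not\subset\Delta$,
then $2K_S\cdot\Gamma\leq\Delta_S\cdot\Gamma<0$. If $\Gamma\subset\Delta$, then
adjunction and (i) give
\[
(K_S+\Delta)\cdot\Gamma=2p_a(\Gamma)-2+\Gamma\cdot(\Delta-\Gamma)\geq0,
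\]
so $K_S\cdot\Gamma\leq\Delta_S\cdot\Gamma<0$. In both cases $\Gamma$ is a
$(-1)$-curve, and $\Delta\cdot\Gamma=\Delta_S\cdot\Gamma+2\leq1$. When
$\Gamma\subset\Delta$, this inequality and (i) force
$\Gamma\cdot(\Delta-\Gamma)=2$. Hence (ii) applies. The class
$2K_{S'}+\sigma_*\Delta=\sigma_*\Delta_S$ is again effective, which contradicts
the minimality of $\rho_S$.

So $\Delta_S$ is nef, and Theorem~\ref{thm:B} gives an eigenvalue of
multiplicity $\rho_S+2\geq3$. By Proposition~\ref{prop:cai}, the chosen model
is irrational, and so is $X$.
\end{proof}

\section{A complement: the local factor}\label{sec:local}

In \cite{CKPZ}, Theorem~\ref{thm:B} comes with a description of the algebra
structure of the block. Irrationality does not require it, but it too follows
by differentiating along $V$.

\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:B}, the generalized eigenspace found
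above is a local factor of $(H\otimes\mathbb K_X,\star)$. Its maximal ideal
$\mathfrak n$ satisfies
\[
\dim\mathfrak n=\rho_S+1,\qquad\dim\mathfrak n^2=1,\qquad\mathfrak n^3=0.
\]
\end{proposition}

\begin{proof}
We keep the notation of Sections~\ref{sec:trace} and~\ref{sec:proofB}. Put
$N_a:=C_a^\circ$, and let $\nabla_a$ and $\nabla_V$ be the operators $\nabla$
attached to $\partial_a$ and $\partial_V$. By \eqref{eq:symmetry} and
\eqref{eq:circ}, $\nabla_aN_b=\nabla_bN_a$. By \eqref{eq:V},
$\kappa^\circ+\sum_{a\in J}v_aN_a=0$. Applying $\nabla_b$ and using
\eqref{eq:flat}, we get
\[
N_b+[N_b,\mu^\circ]+\nabla_VN_b+\sum_{a\in J}(\partial_bv_a)N_a=0.
\]
For $b\in J$, formula \eqref{eq:Vbar} gives $\partial_b\bar V=(d_b-1)T_b$.
Therefore
\begin{equation}\label{eq:Nb}
\nabla_VN_b+d_bN_b-[\mu^\circ,N_b]\in\sum_{a\in J}F^1N_a\qquad(b\in J).
\end{equation}

The matrices $\bar\Pi$ and $\overline{\mu^\circ}$ have entries in
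$\Q[q^{\pm1}]$. We compute the eigenvalues of the second on the image of the
first. Let $\alpha\in H^{2i}(S,\Q)$, and work modulo classes of higher degree
on $S$ and their products with $h$. Then
$\Phi^{-1}(0,\alpha)\equiv\frac12\alpha-\frac1{4q}h\alpha$. Applying $\mu$ and
taking the second component of $\Phi$ gives $(i+\frac12)\alpha$. So
$\bar\Pi\mu\bar\Pi$ is triangular with eigenvalues
$\frac12,\frac32,\frac52$, and $\overline{\mu^\circ}$ has eigenvalues $-1,0,1$.

We claim that $N_aN_bN_c=0$ for all $a,b,c\in J$. Otherwise, let $d$ be the
least order of a monomial occurring in any of these products, and let
$M=N_aN_bN_c$ contain a monomial of order $d$. Since $\partial_V\Pi$ has
entries in $F^1$ and $M=\Pi M\Pi$, we have $\partial_VM\equiv\nabla_VM$ modulo
$F^{d+1}$. Thus \eqref{eq:Nb} and the Leibniz rule give
\[
[\mu^\circ,M]\equiv\partial_VM+(d_a+d_b+d_c)M\pmod{F^{d+1}}.
\]
Choose a monomial $\mathsf m=Q^Bt^I$ of order $d$ in $M$ whose $w$-exponent $j$
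is maximal. Collect the terms of $M$ in the monomials $q^i\mathsf m$,
$i\in\Z$, as $M_0\mathsf m$. Then $M_0=\bar\Pi M_0\bar\Pi$ is a nonzero matrix
over $\Q[q^{\pm1}]$, and \eqref{eq:triangular} gives
\[
[\overline{\mu^\circ},M_0]
=\bigl(\tfrac12\Delta_S\cdot\pi_*B+j+d_a+d_b+d_c\bigr)M_0.
\]
The factor on the right is at least $3$. But it must be a difference of two of
the eigenvalues $-1,0,1$. This contradiction proves the claim.

Extend scalars to $\overline{\operatorname{Frac}R}$. The matrix $N_a$ is
multiplication by an element $\nu_a$ that differs from $e\star T_a$ by a
multiple of $e$. As \eqref{eq:onto} is surjective, $e$ and the $\nu_a$ with
$a\in J$ form a basis of the block. By the claim, the hyperplane $\mathfrak n$
spanned by the $\nu_a$ satisfies $\mathfrak n^3=0$. It is therefore the
nilradical, and the block is local. The Poincar\'e pairing on the block is
nondegenerate and invariant under multiplication. Hence $\mathfrak n^\perp$ is
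a line, and it contains $\mathfrak n^2$. If $\mathfrak n^2$ were zero, this
line would contain $\mathfrak n$, which has dimension $\rho_S+1\geq2$. So
$\dim\mathfrak n^2=1$.

Finally, the quantum algebras over $\mathbb K_X$ and over
$\overline{\operatorname{Frac}R}$ are both scalar extensions of one algebra
over the algebraically closed field
$\overline{\operatorname{Frac}(\Lambda\cap R)}$. Their local factors therefore
correspond, and so do the powers of the maximal ideals.
\end{proof}

\end{document}
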